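\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}

\title[Separation of points by pluricanonical maps]{On the separation of points by pluricanonical maps of varieties of general type and maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for every $m\ge4$, the $m$-canonical system of a smooth projective variety of general type and maximal Albanese dimension separates all subschemes of length $2m-3$ of a dense open set. The bound is sharp for every $m$ and in every dimension.
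\end{abstract}
\maketitle

\section{Introduction}

Once a pluricanonical map of a variety of general type $X$ is known to be birational, it is natural to ask how many points it separates. A line bundle is \emph{$p$-very ample on} an open set $U$ if every subscheme of $U$ of length $p+1$ imposes independent conditions on its global sections. For $U$ dense this is the birational very ampleness of \cite{BDELU}, and the case $p=1$ is birationality.

For varieties of maximal Albanese dimension the case $p=1$ is settled. Chen and Hacon \cite{CH2} proved that $|mK_X|$ is birational for $m\ge6$, and for $m\ge3$ if $\chi(\omega_X)>0$. The general bound was lowered to $5$ by Jiang \cite{J}, to $4$ by Tirabassi \cite{T}, and to the optimal value $3$ by Jiang, Lahoz and Tirabassi \cite{JLT}. Larger values of $p$ have been studied on surfaces \cite{BeS} and, for powers of an ample line bundle, on abelian varieties \cite{BaS}. Our main result gives the optimal $p$ for all $m\ge4$.

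\begin{thmA}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension. For every $m\ge4$, the line bundle $\omega_X^{\otimes m}$ is $(2m-4)$-very ample on a dense open subset of $X$. If $\chi(\omega_X)>0$, this also holds for $m=3$.
\end{thmA}

In particular the tetracanonical system, which by \cite{T} separates any two points of a suitable open set, separates any five.

The theorem is reduced by duality to showing that a subscheme of length $2k-1$ is separated by $kK_X+\delta$ for \emph{general} $\delta\in\Pic^0(X)$. If it is not, we get a linear relation depending rationally on $\delta$. We show that its poles are invariant under a subtorus so large that the relation must live on a curve, where Riemann--Roch excludes it. From \cite{T} we take the idea of testing a divisor of $\Pic^0(X)$ against the components of $V^0(\omega_X)$, which generate $\Pic^0(X)$ by \cite{CH1}. Our nonvanishing and lifting arguments adapt those of \cite[Lemma 3.5 and Theorem 4.1]{JLT}, and the use of moving paracanonical divisors is close to that in \cite{BLNP}.

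The bound cannot be improved. Take $X=C\times Y$, where $C$ is a curve of genus $2$ and $Y$ is a point or any variety as in the theorem. Every dense open set of $X$ contains a divisor of $|(m-1)K_C|$ on some fibre $C\times\{y\}$. This has length $2m-2$ and imposes dependent conditions on $|mK_C|$. One case is left open: when $m=3$ and $\chi(\omega_X)=0$ we expect the same bound, but our argument does not improve on \cite{JLT}.

\smallskip
Throughout, $X$ is as in Theorem A and has dimension $n\ge1$. We write $K=K_X$ and $P=\Pic^0(X)$, and $a\colon X\to A$ is the Albanese map. Line bundles are often written additively, and $\equiv$ is numerical equivalence. The pull-back to $X\times P$ of the normalized Poincar\'e bundle is $\PP$. The asymptotic multiplier ideal of a big $\mathbb Q$-divisor $D$ is $\J(\|D\|)$.

\section{Setup and definitions}

For a subtorus $S\subseteq P$, let $g_S\colon X\to\widehat S$ be the composition of $a$ with the dual surjection $A\to\widehat S$. Its scheme-theoretic fibre over $t$ is denoted by $X_t$. For a finite subscheme $\Phi\subset X$ we put
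\[\PP_\Phi=\mathrm{pr}_{P*}(\PP|_{\Phi\times P}).\]
This is a vector bundle on $P$ with fibres $\PP_\Phi(\delta)=H^0(\Phi,\delta|_\Phi)$.

\begin{dfn}
\begin{enumerate}
\item A line bundle $L$ on $X$ \emph{separates} $\Phi$ if the map $H^0(X,L)\to H^0(\Phi,L|_\Phi)$ is surjective.
\item For a coherent sheaf $\F$ on an abelian variety $B$, let $V^i(\F)=\{\gamma\in\Pic^0(B)\mid H^i(\F\otimes\gamma)\neq0\}$. The sheaf is \emph{GV}, \emph{$M$-regular} or \emph{$IT_0$} if, for all $i>0$, this locus has codimension $\ge i$, has codimension $>i$ or is empty, respectively.
\item A vector bundle on $B$ is \emph{homogeneous} if it is an iterated extension of elements of $\Pic^0(B)$.
\end{enumerate}
\end{dfn}

We collect the facts that we shall use.

\smallskip\noindent\textbf{(F1)} An $M$-regular sheaf $\F$ is continuously globally generated \cite[Proposition 2.13]{PP1}. That is, the map $\bigoplus_{\gamma\in\Omega}H^0(\F\otimes\gamma)\otimes\gamma^{-1}\to\F$ is surjective for every nonempty open $\Omega\subseteq\Pic^0(B)$.

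\smallskip\noindent\textbf{(F2)} A sheaf $\F$ is GV if $\mu^*\F\otimes H'$ has no higher cohomology for all isogenies $\mu\colon B'\to B$ and all ample $H'$ on $B'$. Grothendieck duality followed by the Fourier--Mukai transform is an anti-equivalence $\mathrm{FM}$ of derived categories, which takes GV sheaves to sheaves \cite{H,PP2}. It takes $\C(t)$ to a line bundle, and homogeneous bundles correspond to sheaves of finite length \cite{M}.

It follows that \emph{if $\F$ is GV and $t\in B$, there is a homogeneous bundle $V$ with a map $V\to\F$ surjective at $t$.} Indeed, a nonzero map $\F\to\C(t)$ gives a nonzero map from a line bundle to $\mathrm{FM}(\F)$. By Krull's theorem it stays nonzero in some finite length quotient of $\mathrm{FM}(\F)$. This quotient corresponds to a map $V\to\F$ whose composition with $\F\to\C(t)$ is nonzero. A finite direct sum of such maps is surjective at $t$.

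\smallskip\noindent\textbf{(F3)} The bundle $\PP_\Phi|_S$ is the Fourier--Mukai transform of $g_{S*}\OO_\Phi$. So, for $x\in X$ and $t=g_S(x)$, Mukai's equivalence \cite{M} gives
\[\Hom(\PP_x|_S,\PP_\Phi|_S)=\Hom(\C(t),g_{S*}\OO_\Phi),\qquad
\Hom(\PP_\Phi|_S,\PP_x|_S)=\Hom(g_{S*}\OO_\Phi,\C(t)).\]
The last space is the dual of $H^0(\OO_{\Phi\cap X_t})$.

\smallskip\noindent\textbf{(F4)} By Chen and Jiang \cite{CJ} there is a finite decomposition
\[a_*\omega_X\simeq\bigoplus_j p_j^*\F_j\otimes Q_j^{-1}.\]
Here $p_j\colon A\to B_j$ is a quotient with connected kernel, $\F_j\ne0$ is $M$-regular, and $Q_j\in P$ is torsion. Put $T_j=\Pic^0(B_j)\subseteq P$, so that $V^0(a_*\omega_X)=\bigcup_j(Q_j+T_j)$. By \cite[Theorem 1]{CH1} we have $\sum_jT_j=P$.

\smallskip\noindent\textbf{(F5)} Let $D$ be a big $\mathbb Q$-divisor on a smooth projective variety $Y$. The ideal $\J(\|D\|)$ depends only on the numerical class of $D$ and commutes with finite \'etale pull-back. If $L$ is a line bundle with $L-D$ nef, then $\OO(K_Y+L)\otimes\J(\|D\|)$ has no higher cohomology (Nadel vanishing). See \cite[Chapter 11]{L}. In particular, let $Y$ be of general type, $k\ge2$ and $\tau\equiv0$. Then all sections of $kK_Y+\tau$ vanish along $\J(\|(k-1)K_Y\|)$, and $h^0(kK_Y+\tau)$ does not depend on $\tau$.

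\smallskip\noindent\textbf{(F6)} Let $S\subseteq P$ be a subtorus and $k\ge2$. \emph{For $t$ in a dense open subset of $g_S(X)$, the fibre $X_t$ is smooth of the generic dimension, its components are of general type, and for every $\delta\in P$ the space $H^0(X_t,kK+\delta)$ is spanned by the restrictions of the spaces $H^0(X,kK+\delta+u)$, $u\in S$.}

Indeed, $a_*\omega_X^{\otimes k}$ is $IT_0$ by \cite[Theorem D]{LPS}. By (F1) and (F5) it equals $a_*(\omega_X^{\otimes k}\otimes\J(\|(k-1)K\|))$. Nadel vanishing then shows that $g_{S*}\OO(kK+\delta)$ is $IT_0$, so (F1) applies to it. By (F5), $h^0(X_t,kK+\delta)$ is independent of $\delta$, and of $t$ in a dense open set. Hence base change holds on that set for all $\delta$.

\section{Proof of Theorem A}

We prove a stronger statement, uniform in the twist.

\begin{thm}\label{main}
Assume that $m\ge4$, or that $m=3$ and $\chi(\omega_X)>0$. There is a dense open set $U\subseteq X$ such that, for every $\alpha\in P$, the line bundle $mK+\alpha$ separates every subscheme of $U$ of length at most $2m-3$.
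\end{thm}

Three lemmas are needed. The first produces the curve mentioned in the introduction.

\begin{lem}\label{curve}
Let $S\subseteq P$ be a subtorus with $\dim\,(S+T_j)/S\le1$ for all $j$. Then the general fibre of $g_S$ has dimension at most $1$.
\end{lem}

\begin{proof}
Suppose not, and add the $T_j$ to $S$ one at a time. Each step preserves the hypothesis and lowers the fibre dimension by at most $1$, and at the end this dimension is $0$. So we may assume that a component $F$ of a general fibre $X_t$ is a surface. It is of general type, so $\chi(\omega_F)>0$ and $H^0(F,K_F+\beta)\ne0$ for general $\beta\in P$.

Let $A'=\ker(A\to\widehat S)$. The sheaf $a_*\omega_{X_t}$ is the restriction of $a_*\omega_X$ to a coset of $A'$. The restriction of $p_j^*\F_j\otimes Q_j^{-1}\otimes\beta$ to this coset has no sections unless $\beta-Q_j$ is trivial on $(A'\cap\ker p_j)^0$, that is, unless $\beta\in Q_j+S+T_j$. Hence $P=S+T_j$ for some $j$, and $\dim A'\le1$. This is absurd, since the surface $a(F)$ lies in a coset of $A'$.
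\end{proof}

From now on $j$ runs over the indices with $T_j\neq0$. In the next two lemmas we fix $j$, drop it from the notation, and write $g=g_T\colon X\to B$. A divisor is \emph{vertical} if none of its components dominates $g(X)$.

\begin{lem}\label{split}
There are a line bundle $M$ and an effective divisor $N$ on $X$ with $M+N\sim K+Q$, an ample line bundle $L$ on $T$, and a nonzero section $s$ of $(M\boxtimes L)\otimes\PP$ on $X\times T$, with the following properties. For every $k\ge2$ there is a subsheaf $\G_k\subseteq\OO_X(kK-M)$ such that:
\begin{enumerate}
\item[(a)] $g_*(\G_k\otimes\delta)$ is GV for all $\delta\in P$;
\item[(b)] for $t$ in a dense open subset of $g(X)$, the fibre $X_t$ is smooth, $M|_{X_t}\equiv0$, and $g_*(\G_k\otimes\delta)\otimes\C(t)\simeq H^0(X_t,kK-M+\delta)$ for all $\delta\in P$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] $H^0(X,2K-M+\delta)\ne0$ for all $\delta\in P$.
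\end{enumerate}
\end{lem}

We regard $s$ as a family of sections $s_\gamma\in H^0(X,M+\gamma)$, $\gamma\in T$.

\begin{proof}
\emph{Construction.} Let $r=\dim g(X)$. Let $\Lambda\subseteq\Omega^r_X$ be the saturation of the image of $g^*\Omega_B^r$. It is a line bundle, trivial on the general fibre of $g$. Since $\Omega^1_X$ is generically generated by global sections, wedging with $n-r$ general $1$-forms shows that $K-\Lambda$ is effective.

We produce sections of $\Lambda+Q+\gamma$ by the method of \cite{GL}. As $a_*\omega_X$ is torsion-free on $a(X)$, the support of $p^*\F$ is $a(X)$. Hence $\dim\ker p=n-r$. For general $\gamma\in T$, Grauert--Riemenschneider vanishing and (F4) give
\[H^{n-r}(X,K+Q+\gamma)\supseteq H^0(B,\F\otimes\gamma)\otimes H^{n-r}(\OO_{\ker p})\neq0.\]
Thus $H^r(X,-Q-\gamma)\ne0$. Since $\gamma$ is general, these classes deform along $T$, so they are killed by cup product with $g^*H^1(\OO_B)$. Complex conjugation gives a nonzero holomorphic $r$-form $\eta$ with values in $Q+\gamma$ such that $\eta\wedge g^*w=0$ for all $w\in H^0(\Omega_B^1)$. This means that $\eta$ is a section of $\Lambda+Q+\gamma$.

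The direct image of $\Lambda\otimes Q\otimes\PP$ on $T$ is therefore nonzero, and it has a nonzero section after twisting by a sufficiently ample $L$. Regard this as a section on $X\times T$, and remove from its divisor the largest subdivisor of the form $Z\times T$. The result is $s$, with $M=\Lambda+Q-Z$. We take $N\in|K-\Lambda+Z|$.

A nonzero section of a numerically trivial line bundle has no zeros. So $Z$ and $\dv s_\gamma$ are vertical. On the general fibre of $g$ we thus have $M\equiv0$, and $N\equiv K$ is big.

Put $N_k=(k-2)K+N$, and let $H$ be ample on $B$. The divisor $N_k$ is effective and $g$-big, so $N_k+\varepsilon g^*H$ is big for rational $0<\varepsilon\le1$. The ideals $\J(\|N_k+\varepsilon g^*H\|)$ decrease as $\varepsilon$ decreases. By Nadel vanishing and Castelnuovo--Mumford regularity, a single twist makes them all globally generated. Hence they equal a fixed ideal $\J_k$ for $0<\varepsilon\ll1$ (compare \cite{H}). We set $\G_k=\OO(kK-M)\otimes\J_k$ and note that $kK-M\equiv K+N_k$.

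\smallskip
\emph{Proof of} (a) \emph{and} (c). Let $H'$ be ample on $B$. Then $H'-\varepsilon H$ is nef for small $\varepsilon$, so $\G_k\otimes\delta\otimes g^*H'$ has no higher cohomology. The same holds after base change by any isogeny. Hence $R^ig_*(\G_k\otimes\delta)=0$ for $i>0$, and (a) follows from (F2).

For every $\delta$ and general $\gamma\in T$ we now have $h^0(\G_2\otimes\delta\otimes\gamma)=\chi(\G_2)$. Since $\J_2\supseteq\OO(-N)$, for $\delta=2Q$ this sheaf contains $\OO(K+Q+\gamma)$, which has sections. So $\chi(\G_2)>0$, and (c) follows by semicontinuity.

\smallskip
\emph{Proof of} (b). Let $\pi\colon\widetilde X\to X$ be a connected finite \'etale cover trivializing $Q$. Let $f\colon X'\to Y$ be a smooth model of the fibration in the Stein factorization of $g\pi$, with $\rho\colon X'\to\widetilde X$ birational and $b\colon Y\to B$ generically finite. By \cite[Lemma 7.3]{V} we may assume that every divisor of $X'$ whose image in $Y$ has codimension $\ge2$ is $\rho$-exceptional.

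For general $\gamma$, the twisted $r$-form corresponding to $s_\gamma$ pulls back on $X'$ to $f^*\theta$, where $\theta$ is a rational section of $K_Y+\gamma$. It is holomorphic because $f^*\theta$ is. The family $\dv s_\gamma$ has no fixed component. So each component of $\pi^*\dv s_\gamma$ meets the open set where $\rho$ is an isomorphism and $f$ is smooth, and there $\pi^*\Lambda=f^*\omega_Y$. Hence $\pi^*\dv s_\gamma\le\rho_*f^*\dv\theta$. As $N_k\equiv(k-1)N+(k-2)M$, we obtain
\begin{equation}\label{rel}
\pi^*N_k\equiv(k-1)\rho_*K_{X'/Y}+(\text{an effective vertical divisor}).
\end{equation}

Fix $\ell\ge1$ and an ample $H_Y$ on $Y$. By Viehweg's weak positivity theorem \cite[Theorem III]{V}, for every integer $c>0$ there is $d>0$ such that $(\mathrm{Sym}^{cd}f_*\omega_{X'/Y}^{\otimes\ell})^{\vee\vee}\otimes\OO(dH_Y)$ is generically generated by global sections. By the choice of $\rho$, these sections give a linear system
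\[\mathfrak d\subseteq|\rho_*(cd\ell K_{X'/Y}+df^*H_Y)|.\]
On a general fibre of $g\pi$, its base ideal contains the $cd$-th power of the base ideal of the $\ell$-canonical system of that fibre.

Since $b^*H$ is big, \eqref{rel} shows that for $c\gg0$ the class of $\pi^*(N_k+\varepsilon g^*H)$ is that of $\frac{k-1}{cd\ell}\mathfrak d$ plus an effective vertical $\mathbb Q$-divisor. Letting $\ell$ vary, the restriction theorem for multiplier ideals and (F5) give
\[\J_k\cdot\OO_{X_t}\supseteq\J(\|(k-1)K_{X_t}\|)\qquad\text{for very general }t.\]

Now restrict to a smooth dense open subset of $g(X)$ over which $g$ is smooth with fibres of general type, $M|_{X_t}\equiv0$, $\OO_X/\J_k$ is flat, and $h^0(kK_{X_t})$ is constant. There
\[h^0(X_t,\G_k\otimes\delta)\le h^0(X_t,kK-M+\delta)=h^0(kK_{X_t}).\]
By (F5), equality holds for very general $t$ and all $\delta$. By semicontinuity it holds for all $(t,\delta)$, and Grauert's theorem gives (b).
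\end{proof}

Elements of $T$ are trivial on $X_t$, compatibly on all its components. So the restrictions of the $s_\gamma$ to a subscheme of $X_t$ can be compared, up to scalars.

\begin{lem}\label{lift}
Let $k\ge2$, let $t$ be as in Lemma \ref{split}\,(b), and let $\Phi\subseteq X_t$ be a finite subscheme. Suppose that $s_\gamma|_\Phi$, for general $\gamma$, is a nonzero multiple of one fixed generator $v$ of $M|_\Phi$. Then, for every $\delta\in P$ and general $u\in T$, the spaces $H^0(X,kK+\delta+u)$ and $H^0(X_t,kK+\delta+u)$ have the same restriction to $\Phi$.
\end{lem}

\begin{proof}
Let $E$ be the dual of the Fourier--Mukai transform of $L$. It is an $IT_0$ vector bundle on $B$, and $s$ amounts to a map $E\to g_*M$. By hypothesis the induced map $E\to g_*(M|_\Phi)$ has image $\C v\simeq\C(t)$. Let $E'$ be its kernel. By (F1), $H^1(E'\otimes u)=0$ for general $u\in T$.

By Lemma \ref{split}\,(a) and (F2), there is a homogeneous bundle $V$ with a map $V\to g_*(\G_k\otimes\delta)$ surjective at $t$. For general $u$ we also have $H^1(E'\otimes V\otimes u)=0$. So $H^0(E\otimes V\otimes u)$ surjects onto $\C v\otimes V(t)$.

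Consider the product map $E\otimes V\otimes u\to g_*\OO(kK+\delta+u)$. By Lemma \ref{split}\,(b), it shows that the restriction of $H^0(X,kK+\delta+u)$ to $\Phi$ contains $v\cdot H^0(X_t,kK-M+\delta)|_\Phi$. This proves the lemma, because a general $s_\gamma$ trivializes $M$ on the components of $X_t$ that meet $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The heart of the proof is the following statement.

\smallskip
\emph{Claim 1.} For every $k\ge2$ there is a dense open set $U_k\subseteq X$ such that every subscheme $\Phi\subset U_k$ of length at most $2k-1$ is separated by $kK+\delta$ for general $\delta\in P$ (depending on $\Phi$).

\smallskip
We first deduce the theorem from it. If $\chi(\omega_X)>0$, the claim also holds for $k=1$, since then $K+\delta$ has sections for all $\delta$ by generic vanishing. Put $U=U_2\cap U_{m-2}$.

Suppose that $mK+\alpha$ does not separate some $\Phi\subset U$ of length $l\le2m-3$, with $l$ minimal. Let $\lambda\ne0$ be a functional on $H^0(\Phi,mK+\alpha)$ killing all global sections. By minimality $\lambda$ kills no nonzero submodule. So $(e,e')\mapsto\lambda(ee')$ is a perfect pairing
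\[H^0(\Phi,2K+\delta)\times H^0(\Phi,(m-2)K+\alpha-\delta)\longrightarrow\C.\]
The two subspaces of restricted global sections are orthogonal. For general $\delta$, Claim 1 applied to subschemes of $\Phi$ bounds their dimensions from below, and gives
\[\min(l,3)+\min(l,2m-5)\le l.\]
This forces $l\ge2m-2$, a contradiction.

\smallskip
We now prove Claim 1, by induction on $k$. Let $M_j,N_j,s_j$ be given by Lemma \ref{split} for $T_j$; from here on the subscript of $N$ refers to $j$. Let $\mathcal S_j$ consist of $T_j$ and of those subtori of codimension one in $T_j$ that have a translate among the components of some divisor $\dv s_j(x,\cdot)$, $x\in X$. These subtori have bounded degree, so $\mathcal S_j$ is finite. Using Lemma \ref{split}\,(c), choose a dense open set $U_k$, contained in $U_{k-1}$ if $k\ge3$, such that:
\begin{enumerate}
\item[(i)] $a$ is quasi-finite on $U_k$, and $U_k$ is disjoint from all the $N_j$;
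\item[(ii)] for all $j$ and $x\in U_k$, we have $s_j(x,\cdot)\ne0$, and $x$ is not a base point of $|2K-M_j+\delta|$ for general $\delta$;
\item[(iii)] for all $j$, the set $g_{T_j}(U_k)$ lies in the open set of Lemma \ref{split}\,(b);
\item[(iv)] for all $S=\sum_jS_j$ with $S_j\in\mathcal S_j$, the set $g_S(U_k)$ lies in the open set of (F6).
\end{enumerate}

Let $\Psi\subset U_k$ have length at most $2k-3$. There is a proper closed set $\Sigma_j(\Psi)\subset P$ outside which $kK-M_j+\delta$ separates $\Psi$ and has constant $h^0$. For $k=2$ this follows from (ii). For $k\ge3$ it follows from (i) and the induction hypothesis, since $kK-M_j\sim(k-1)K+N_j-Q_j$.

Suppose that Claim 1 fails for some $\Phi\subset U_k$ of length $l\le2k-1$, with $l$ minimal. Multiplying by $s_j$ shows that single points are separated, so $l\ge2$. Put $R=H^0(\OO_\Phi)$, and trivialize $K$ and the $M_j$ on $\Phi$. A \emph{relation at $\delta$} is a nonzero functional on $\PP_\Phi(\delta)$ killing $H^0(X,kK+\delta)$. By (F5) the latter spaces form a vector bundle on $P$, so a nonzero limit of relations is a relation.

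Fix a point $x\in\Phi$, with maximal ideal $\mathfrak m\subset R$. Since $\mathfrak m\neq0$, it contains a one-dimensional ideal $\mathfrak n$, supported at some point $y\in\Phi$. This ideal defines a subbundle $\PP_y\subset\PP_\Phi$. By minimality, for general $\delta$ the image of $H^0(X,kK+\delta)$ in $\PP_\Phi(\delta)$ is a complement of $\PP_y(\delta)$. Projecting along it gives a rational homomorphism
\[\lambda\colon\PP_\Phi\dashrightarrow\PP_y\]
which is the identity on $\PP_y$ and whose values $\lambda(\delta)$ are relations.

\smallskip
\emph{Claim 2.} For every $j$ there is $S_j\in\mathcal S_j$ such that each component of the polar divisor of $\lambda$ is invariant under translation by $S_j$.

\smallskip
Let us see how this gives Claim 1. The polar divisor is invariant under $S=\sum_jS_j$. So $\lambda$ is regular on the whole coset $\delta+S$, for general $\delta$. Put $t=g_S(y)$. By (F3), the restriction of $\lambda$ to this coset is given by a single nonzero functional on $\Phi\cap X_t$. It kills $H^0(X,kK+\delta+u)$ for all $u\in S$, hence it kills $H^0(X_t,kK+\delta)$ by (F6). Thus, for general $\delta$, the sections of $kK+\delta$ on $X_t$ do not separate $\Phi\cap X_t$.

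In particular $X_t$ is not finite. By Lemma \ref{curve} it is a disjoint union of smooth curves of genus at least $2$. For one of them, say $C$, the divisor $\Phi_C=\Phi\cap C$ is nonempty and satisfies $H^1(C,kK_C+\delta-\Phi_C)\ne0$ for general $\delta$. By Serre duality the line bundles
\[\Phi_C-(k-1)K_C-\delta|_C\]
are effective. Their degree is at most $(2k-1)-2(k-1)=1$. By (i) the curve $C$ is not contracted by $a$, so the image of $P$ in $\Pic^0(C)$ is a nonzero abelian subvariety. But the effective classes of degree $0$ and $1$ form a point and a copy of $C$, and neither contains a translate of such a subvariety. This contradiction proves Claim 1.

\smallskip
It remains to prove Claim 2. Fix $j$. Restricting $s_j$ to $\Phi\times T_j$ and dividing by $s_j(x,\cdot)$ gives a rational homomorphism
\[v\colon\PP_x|_{T_j}\dashrightarrow\PP_\Phi|_{T_j}.\]
By (ii), $v(\beta)$ generates the $R$-module $\PP_\Phi(\beta)$ for general $\beta\in T_j$.

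\smallskip
\emph{Case 1: $v$ has no poles.} Let $t=g_{T_j}(x)$. By (F3), $v$ is a constant element of $R$ killed by the ideal of $t$. As $v$ is a unit, $\Phi\subseteq X_t$, and Lemma \ref{lift} applies. For general $\delta$, the kernel of $\lambda(\delta)$ is therefore the restriction of $H^0(X_t,kK+\delta)$, which depends only on $\delta$ modulo $T_j$. So $\lambda$ is constant on a general coset of $T_j$. No component of its polar divisor dominates $P/T_j$, and we can take $S_j=T_j$.

\smallskip
\emph{Case 2: $v$ has a pole along a prime divisor $D\subset T_j$.} Then $D$ is a component of $\dv s_j(x,\cdot)$. So the subtorus $S_j$ generated by $D-D$ belongs to $\mathcal S_j$. Clear the pole with a power of a local equation of $D$. For general $\beta\in D$ this gives a nonzero vector $v^D(\beta)\in\PP_\Phi(\beta)$, defined up to scalars, which vanishes at $x$.

Let $w$ be either $v(\beta)$ with $\beta\in T_j$ general, or $v^D(\beta)$ with $\beta\in D$ general. For a relation $\mu$ at $\delta$, let $\mu w$ be the functional $e\mapsto\mu(we)$ on $\PP_\Phi(\delta-\beta)$. For $\Psi\subseteq\Phi$ of length at most $2k-3$ we have:
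\begin{equation}\label{key}
\text{if $\mu w$ is nonzero and factors through $\Psi$, then }\delta-\beta\in\Sigma_j(\Psi).
\end{equation}
Indeed, suppose that $\delta-\beta\notin\Sigma_j(\Psi)$. Then every section $e$ of $kK-M_j+\delta-\beta$ extends to a family of sections $e(\beta')$ of $kK-M_j+\delta-\beta'$, for $\beta'$ near $\beta$. The products $s_{j,\beta'}\,e(\beta')$ are sections of $kK+\delta$, so $\mu(v(\beta')e(\beta'))=0$ identically. Clearing the pole and setting $\beta'=\beta$ gives $\mu(we)=0$. As these sections separate $\Psi$, we get $\mu w=0$.

Next we show that, for general $\beta\in D$, the principal ideal $(w)\subseteq\mathfrak m$ defined by $w=v^D(\beta)$ equals $\mathfrak m$. Otherwise $\Psi=\Spec R/\Ann(w)$ has length $\dim(w)\le l-2\le2k-3$. For general $\delta$ the functional $\lambda(\delta)w$ factors through $\Psi$. It is nonzero, because by minimality $\lambda(\delta)$ does not factor through the proper subscheme $\Spec R/(w)$. Since $\beta$ is fixed and $\delta$ is general, this contradicts \eqref{key}.

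Finally, let $W$ be a component of the polar divisor of $\lambda$. Clearing the pole gives, for general $\delta\in W$, a relation $\mu(\delta)$ which vanishes on $\mathfrak n$. There are two possibilities.
\begin{itemize}
\item The general $\mu(\delta)$ vanishes on $\mathfrak m$. Apply \eqref{key} with $w=v(\beta)$ and $\Psi=\{x\}$. It gives $W-T_j\subseteq\Sigma_j(\{x\})$.
\item The general $\mu(\delta)$ does not vanish on $\mathfrak m$. Take $w=v^D(\beta)$. Since $(w)=\mathfrak m$, the functional $\mu(\delta)w$ is nonzero. It factors through $\Psi=\Spec R/(\mathfrak n:\mathfrak m)$, which depends on neither $\delta$ nor $\beta$. Multiplication by $w$ identifies $R/(\mathfrak n:\mathfrak m)$ with $\mathfrak m/\mathfrak n$, so $\Psi$ has length $l-2$. Now \eqref{key} gives $W-D\subseteq\Sigma_j(\Psi)$.
\end{itemize}
In both cases $W-D$ is a proper irreducible closed subset of $P$. It contains the prime divisors $W-\beta$, $\beta\in D$, so these all coincide. Hence $W$ is invariant under $S_j$. This proves Claim 2 and the theorem.
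\end{proof}

\end{document}
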